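\documentclass[12pt,leqno]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cR}{\underline c_R}
\newcommand{\hi}{\overline\Pi}
\newcommand{\lo}{\underline\Pi}
\newcommand{\best}{\Pi^*_{\mathrm{full}}}

\begin{document}
\begin{center}
{\LARGE Rolling Quotas and the Payoff Ceiling:\\[0.2em] A Short Proof\par}
\vskip 1em
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An adviser whose accuracy is never observed can earn a hearing by limiting how often he endorses. \citet{wang2026} proves that the best rolling quota comes within an explicit distance of the adviser's payoff ceiling, a distance that vanishes with patience. I give a short proof of this theorem, with the same hypotheses, constant, and strict inequality. The proof examines a single record at which receivers reject the advice given under some quota, and extracts from it a nearly optimal plan for the next smaller quota. It needs no ordering of records, no recursion for lifetime budgets, and no characterization of the implementable quotas.
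\end{abstract}

\section{Introduction}\label{sec:introduction}

An adviser who gains from having his proposals adopted finds it hard to be believed \citep{crawford1982}. If his advice is public, he can respond by rationing it, promising at most $Q$ endorsements in any $N$ consecutive periods. A tight ration wastes good opportunities, while a loose one makes endorsements so cheap that nobody acts on them. How much must he give up?

\citet[Theorem~2]{wang2026} answers this question for a sender who faces myopic receivers and independent states. Receivers listen only if an endorsement costs the sender at least an amount $\cR$ of continuation value, and this caps his normalized payoff at a ceiling $\hi$. At every discount factor $\beta$ above an explicit threshold, the best rolling quota that receivers obey falls short of $\hi$ by less than $(1-\beta)\cR/\beta$.

The original proof first determines which quotas receivers obey. It orders records, ranks their values, and bounds the cost of an endorsement on both sides, so that obedience can be tested at the empty record (Lemmas~2 and~3 and Proposition~2 there). It then analyzes a recursion for lifetime budgets, identifies its solution with the long-memory limit of rolling quotas, and describes the quotas that some memory implements (Lemma~5, Theorem~1, and Corollary~3). The payoff bound is read off the recursion.

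I start instead from a quota that receivers do \emph{not} obey. Somewhere under that quota an endorsement is too cheap. At such a record, the Bellman equation shows that withholding the endorsement leaves the sender more than the ceiling. Because the endorsement is cheap, making it leaves him almost as much. But once he has made it, he operates for the rest of the window with one unit less. The next smaller quota must therefore earn almost the ceiling. It does not matter which record fails, so there is no need to find out.

To illustrate, take Wang's accelerator, whose sender gains $1$ or $1/4$ with equal probability and whose receivers gain $1$ or $-2$ in the same states. Here $\cR=1/4$, and at $\beta=0.9$ the ceiling has present value $3.75$. Fix a window of $101$ periods and raise the quota until obedience first fails. At a failing record, withholding leaves more than $3.75$, so endorsing leaves more than $3.75-0.25/0.9>3.472$. Everything beyond the next $100$ periods is worth less than $0.001$. The preceding quota, which receivers obey, is thus worth more than $3.47$.

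Section~\ref{sec:model} sets out the model and Section~\ref{sec:convergence} proves the theorem, with two short lemmas proved in Appendix~\ref{app:lemmas}. Section~\ref{sec:design}, which the proof does not use, recovers Wang's Theorem~1 and shows that the shortfall is in fact $O((1-\beta)^2)$.

\paragraph{Related literature.}
Quotas that link decisions are studied by \citet{jackson2007} and, with discounting, by \citet{frankel2016}. \citet{renault2013} and \citet{jain2026} impose them on blocks of messages in dynamic cheap talk. The notion of credibility below descends from \citet{lin2024}. The ceiling is the money-burning bound of \citet{kuvalekar2022}, whose closed form in this environment is given by Wang.

\citet{wang2026} is the closest work and contains the only earlier proof I know. I retain several of its ideas: the incentive argument for the ceiling, the truncation of a plan at the end of a window, the fact that appending a zero cannot lower a record's value, and the choice of the largest quota that some memory implements. The proof of Wang's Corollary~7 also compares the first failing quota with its predecessor. It does so by deleting endorsements at the price of the largest sender gain, which gives convergence but not the constant of the theorem. The new step here is Proposition~\ref{prop:failure}, which obtains that constant directly from the failure of obedience. No result of Wang's is assumed.

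\section{Model and Rolling Quotas}\label{sec:model}

\subsection{Environment}

The model is that of \citet{wang2026}. At each date $t=0,1,\ldots$, the sender privately observes an independent draw from $\{\theta_1,\ldots,\theta_n\}$, where $\theta_i$ has probability $\mu_i>0$. He recommends action $1$ (an \emph{endorsement}) or action $0$ to a myopic receiver, who sees all recommendations and no states. Action $0$ pays both players zero. In state $\theta_i$, action $1$ pays the sender $g_i$ and the receiver $r_i$, where $g_1<\cdots<g_n$. The sender discounts by $\beta\in(0,1)$, and his \emph{normalized} payoff is $1-\beta$ times his expected discounted gain.

Let $R_k:=\sum_{i\ge k}\mu_ir_i$ be the receiver's gain on the upper tail starting at $\theta_k$. The standing assumptions are that $R_1<0$, that $R_k\ge0$ for some $k\le n$, and that
\[
\cR:=g_{k_R-1}>0,\qquad\text{where } k_R:=\min\{k:R_k\ge0\}.
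\]
The \emph{upper-tail obedience condition} is
\begin{equation*}
R_k\ge0\qquad\text{for } k_R\le k\le n.\tag{UT}
\end{equation*}
Define
\[
F(c):=\sum_i\mu_i(g_i-c)_+,\qquad
\hi:=F(\cR),\qquad
\lo:=\hi-\frac{1-\beta}{\beta}\,\cR .
\]
The function $F$ decreases strictly up to $g_n$ and vanishes from there on, so $0<\hi<F(0)$. Rearranging shows that $\lo>0$ exactly when $\beta>\beta^*:=\cR/(\cR+\hi)$.

\subsection{Credibility and Receiver Obedience}

A \emph{pure stationary policy} with memory $N$ chooses a recommendation as a function of the current state and the \emph{window} of the last $N$ recommendations, with zeros standing in for dates before play begins. A window is \emph{reached} if the policy produces it with positive probability. Sender payoffs are computed under perpetual compliance, with every recommendation followed.

The policy is \emph{credible} if, at each reached window and in each state, it is optimal among the continuation strategies that produce only reached windows. It is \emph{receiver-obedient} if, at each reached window, every recommendation it sends is a best reply to the posterior that the recommendation induces.

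\subsection{The Sender's Problem under a Quota}\label{subsec:quota}

For $N\ge1$ and $Q\ge0$, the rolling (or full) quota $(N,Q)$ allows at most $Q$ endorsements in any $N$ consecutive periods. A \emph{record} $\nu$ lists the last $N-1$ recommendations and contains at most $Q$ ones; it is \emph{slack} if it contains fewer. Write $z$ for the empty (all-zero) record and $T_m\nu$ for the record, or window, that follows $\nu$ after recommendation $m$. A \emph{plan} chooses each recommendation as a function of the states seen so far. It is \emph{feasible from} $\nu$ if its recommendations, appended to $\nu$, respect the quota. Let $V(\nu)$ be the greatest expected discounted gain from such a plan, and let $\Pi(N,Q):=(1-\beta)V(z)$.

The only outside result I use is the basic theorem of discounted dynamic programming with finitely many states and actions: the value is attained, it solves the Bellman equation, and a plan is optimal exactly when it almost surely picks maximizers in that equation \citep{blackwell1965,puterman1994}. At a slack record, the equation reads
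\begin{equation}
V(\nu)=\beta V(T_0\nu)+F(c(\nu)),\qquad
c(\nu):=\beta\bigl[V(T_0\nu)-V(T_1\nu)\bigr].
\label{eq:bellman}
\end{equation}
The \emph{selected policy} breaks ties in the receiver's favor: at a slack record it endorses $\theta_i$ if $g_i>c(\nu)$, or if $g_i=c(\nu)$ and $r_i>0$. It is credible, because a deviation confined to its reached windows respects the quota. The quota is \emph{implementable} if this policy is obedient at every record; otherwise it \emph{fails}. Quota zero is implementable and pays zero. Let $\best(\beta)$ be the supremum of $\Pi(N,Q)$ over implementable pairs.

Under (UT),
\begin{equation}
\text{a failing quota has a slack record $\nu$ with } c(\nu)<\cR .
\label{eq:cheap}
\end{equation}
Indeed, at any other record the endorsed states form a possibly empty upper tail that omits $\theta_{k_R-1}$, even in a tie, since minimality of $k_R$ gives $r_{k_R-1}<0$. The receiver's gain is nonnegative on that tail by (UT), and negative on its complement because $R_1<0$.

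\section{How Close Rolling Quotas Come to the Ceiling}\label{sec:convergence}

\subsection{What a Failing Quota Reveals}

\begin{proposition}[A failing quota bounds its predecessor]\label{prop:failure}
Suppose (UT) holds and $(N,Q+1)$ fails. Then, at every memory $K$,
\[
\Pi(K,Q)>\lo-\beta^{N-1}F(0).
\]
\end{proposition}

\begin{proof}
Work under $(N,Q+1)$ and take $\nu$ as in \eqref{eq:cheap}. Inserting a zero into a sequence of recommendations cannot break a quota, so a plan feasible from $\nu$ is feasible from $T_0\nu$. Hence $V(T_0\nu)\ge V(\nu)$, and \eqref{eq:bellman} gives
\begin{equation}
(1-\beta)V(T_0\nu)\ \ge\ V(\nu)-\beta V(T_0\nu)\ =\ F(c(\nu))\ >\ \hi .
\label{eq:overshoot}
\end{equation}
Since $V(T_1\nu)=V(T_0\nu)-c(\nu)/\beta$ and $c(\nu)<\cR$, it follows that $(1-\beta)V(T_1\nu)>\lo$.

An optimal plan from $T_1\nu$ starts just after an endorsement, so it endorses at most $Q$ times in its first $N-1$ periods. Replace all its later recommendations by zeros. This lowers its normalized payoff by at most $\beta^{N-1}F(0)$. The resulting plan endorses at most $Q$ times in all, so it is feasible from the empty record under $(K,Q)$.
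\end{proof}

\subsection{Convergence}

Two simple facts complete the argument. The first supplies the upper bound, and the second makes the lower bound strict and shows that a best quota exists.

\begin{lemma}[The ceiling]\label{lem:ceiling}
A credible, receiver-obedient pure stationary policy has normalized payoff at most $\hi$. In particular, $\Pi(N,Q)\le\hi$ if $(N,Q)$ is implementable.
\end{lemma}

\begin{lemma}[Renewal has value]\label{lem:renewal}
For $Q\ge1$, the payoff $\Pi(N,Q)$ is nonincreasing in $N$, and $\Pi(N,Q)>\Pi\bigl((Q+1)N,Q\bigr)$.
\end{lemma}

The ceiling holds because state $\theta_{k_R-1}$ must go unendorsed although the sender could endorse it. Renewal has value because, along a run of the best state, an optimal plan keeps endorsing. Appendix~\ref{app:lemmas} gives both proofs.

\begin{theorem}[Convergence to the ceiling; \citealp{wang2026}, Theorem~2]\label{thm:main}
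Suppose (UT) holds. For $\beta>\beta^*$, a best implementable quota exists and
\[
\hi-\frac{1-\beta}{\beta}\,\cR\ <\ \best(\beta)\ \le\ \hi .
\]
The left side is positive exactly when $\beta>\beta^*$. As $\beta\uparrow1$, the payoff $\best(\beta)$ tends to $\hi$. The same is true of the supremum of normalized initial payoffs over all credible, receiver-obedient pure stationary policies with finite memory.
\end{theorem}

\begin{proof}
Endorsing every positive gain in the first $Q$ periods, and nothing afterward, shows that
\begin{equation}
\Pi(N,Q)\ge(1-\beta^Q)F(0).
\label{eq:greedy}
\end{equation}
For large $Q$ this exceeds $\hi$, so by Lemma~\ref{lem:ceiling} there is a largest quota $\overline Q\ge0$ that some memory implements. Because $(N,\overline Q+1)$ fails for every $N$, letting $N\to\infty$ in Proposition~\ref{prop:failure} gives
\[
\Pi(K,\overline Q)\ge\lo\qquad\text{for every } K .
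\]
As noted in Section~\ref{sec:model}, $\beta>\beta^*$ is equivalent to $\lo>0$, so $\overline Q\ge1$. If $K$ implements $\overline Q$, the two lemmas now give
\[
\hi\ \ge\ \best(\beta)\ \ge\ \Pi(K,\overline Q)\ >\ \Pi\bigl((\overline Q+1)K,\overline Q\bigr)\ \ge\ \lo .
\]
A best pair exists because only finitely many quotas compete, each doing best at its shortest implementing memory. Finally, the supremum over the broader class lies between $\best(\beta)$ and $\hi$ by Lemma~\ref{lem:ceiling}, and $\lo\to\hi$ as $\beta\uparrow1$.
\end{proof}

\section{Implementable Quotas and the Rate of Convergence}\label{sec:design}

\subsection{Which Quotas Are Implementable}

The description of implementable quotas, on which the original proof rests, can now be had as a by-product. Let $L_Q$ be the greatest normalized payoff from a plan that endorses at most $Q$ times in all. The cost of spending a unit of this lifetime budget is $c_Q:=\beta(L_Q-L_{Q-1})/(1-\beta)$. Part~(ii) below is Theorem~1 of \citet{wang2026}, and part~(i) is the rolling-quota case of Proposition~2 there, stated in terms of payoffs.

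\begin{corollary}[Implementable quotas]\label{cor:implementable}
Suppose (UT) holds.
\begin{enumerate}
\item[(i)] The pair $(N,Q)$ is implementable if and only if $\Pi(N,Q)\le\hi$.
\item[(ii)] Some finite memory implements a quota $Q\ge1$ if and only if $\cR<c_Q$. Finitely many quotas qualify, and the largest quota implementable at memory $N$ rises weakly with $N$ to $\overline Q$.
\end{enumerate}
\end{corollary}

Appendix~\ref{app:implementable} gives the proof.

\subsection{The Shortfall of a Patient Sender}

The bound in Theorem~\ref{thm:main} measures the effect of changing the quota by one unit. For a patient sender, changing the memory by one period is a much finer adjustment, and it yields a better rate.

\begin{proposition}[A second-order shortfall]\label{prop:rate}
Suppose (UT) holds and $\lo>(1-\beta)g_n$, as is the case for all $\beta$ near one. Then
\[
\hi-\best(\beta)\ <\ \frac{(1-\beta)^2g_n}{1-(1-\beta)g_n/\lo}.
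\]
\end{proposition}

Appendix~\ref{app:rate} gives the proof. I do not claim that this rate is the best possible.

\section{Conclusion}\label{sec:conclusion}

Showing that rolling quotas approach the ceiling does not require knowing which of them receivers obey. A quota fails only where an endorsement costs less than $\cR$, and there the sender's prospects exceed the ceiling. Spending that one cheap endorsement leaves a plan for the next smaller quota, and its price is the shortfall allowed by the theorem.

\appendix

\section{Proofs for the Convergence Theorem}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:ceiling}]
Let $W(h)$ be the policy's expected discounted gain from the reached window $h$, and fix an $h$ that maximizes it. Let $m_i$ be the recommendation there in state $\theta_i$, and put $U_i:=g_im_i+\beta W(T_{m_i}h)$, so that $W(h)=\sum_i\mu_iU_i$. Sending $m_i$ in state $\theta_k$ and then resuming the policy produces only reached windows. Credibility therefore gives
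\[
U_k\ge U_i+(g_k-g_i)m_i\qquad\text{for all } i,k .
\]
Adding this to the same inequality with $i$ and $k$ exchanged yields $(g_k-g_i)(m_k-m_i)\ge0$, so the endorsed states form a possibly empty upper tail. Tails starting below $k_R$ are not obeyed, so $m_k=0$ for $k=k_R-1$. For this $k$ we have $U_k\le\beta W(h)$, and thus $U_i\le\beta W(h)+(g_i-\cR)_+$ for every $i$. Averaging gives $(1-\beta)W(h)\le\hi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:renewal}]
A plan feasible at one memory is feasible at every shorter memory, which gives monotonicity. Under $(N,Q)$, \eqref{eq:bellman} and \eqref{eq:greedy} give $F(c(z))=\Pi(N,Q)>0$. Hence $c(z)<g_n$, and every optimal plan endorses $\theta_n$ whenever the record is empty. With positive probability the first $(Q+1)N$ states all equal $\theta_n$. Since $N-1$ zeros empty the record, an optimal plan then endorses in each of the first $Q+1$ blocks of $N$ periods, and so breaks the quota $((Q+1)N,Q)$. The best plan under the latter quota is therefore feasible but not optimal under $(N,Q)$.
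\end{proof}

\section{Proofs for the Additional Results}

\subsection{Implementable Quotas}\label{app:implementable}

\begin{proof}[Proof of Corollary~\ref{cor:implementable}]
(i) Lemma~\ref{lem:ceiling} gives necessity. The inequality $V(T_0\nu)\ge V(\nu)$ holds at every record, and iterating it shows that $z$ maximizes $V$. If $(N,Q)$ fails, \eqref{eq:overshoot} therefore gives $\Pi(N,Q)>\hi$.

(ii) A plan with at most $Q$ endorsements is feasible at every memory, and a plan feasible under $(N,Q)$ has at most $Q$ endorsements in its first $N$ periods. With Lemma~\ref{lem:renewal}, this gives
\begin{equation}
L_Q\le\Pi\bigl((Q+1)N,Q\bigr)<\Pi(N,Q)\le L_Q+\beta^NF(0).
\label{eq:sandwich}
\end{equation}
By (i), some memory implements $Q$ exactly when $L_Q<\hi$. The Bellman equation for the lifetime budget is $L_Q=F(c_Q)$, so this condition is $c_Q>\cR$. Finiteness follows from \eqref{eq:greedy}. By (i) and Lemma~\ref{lem:renewal}, an implementable quota stays implementable as the memory grows, which gives the last claim.
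\end{proof}

\subsection{The Rate of Convergence}\label{app:rate}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
The hypothesis implies $\beta>\beta^*$. Let $Q=\overline Q\ge1$ and let $K$ be its shortest implementing memory. Then $K\ge2$, because $\Pi(1,Q)=F(0)>\hi$. Put $x:=\Pi(K,Q)$ and $y:=\Pi(K-1,Q)$. The proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:implementable}(i) give $\lo<x\le\hi<y$.

\emph{The memory is long.} No memory implements $Q+1$, so \eqref{eq:sandwich} gives $L_{Q+1}\ge\hi\ge x>L_Q$. An optimal plan for the lifetime budget $Q+1$ must therefore make its $(Q+1)$st endorsement at a date $\tau$ that is finite with positive probability. Copy this plan before $\tau$, send $K-1$ zeros starting at $\tau$, and then play optimally from the empty record. The new plan respects $(K,Q)$, so, with $\beta^\infty=0$,
\[
x\ \ge\ L_{Q+1}+\mathbb E[\beta^\tau]\bigl(\beta^{K-1}x-(1-\beta)g_n\bigr).
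\]
Since $L_{Q+1}\ge x$ and $\mathbb E[\beta^\tau]>0$,
\begin{equation}
\beta^{K-1}x\le(1-\beta)g_n .
\label{eq:long}
\end{equation}

\emph{One more period of memory costs little.} Run an optimal plan for $(K-1,Q)$, pausing after every $K-1$ of its periods to ignore one state and send a zero. Any $K$ consecutive periods contain exactly one pause, so the result respects $(K,Q)$. Let $a_j$ be the part of $y$ that the original plan earns from date $j(K-1)$ on. Then $a_0=y$, and $a_j\le\beta^{j(K-1)}y$ because $z$ maximizes $V$. The pauses delay block $j=0,1,\ldots$ by $j$ periods, so
\[
x\ \ge\ \sum_{j\ge0}\beta^j(a_j-a_{j+1})
\ =\ y-(1-\beta)\sum_{j\ge1}\beta^{j-1}a_j
\ \ge\ \frac{1-\beta^{K-1}}{1-\beta^K}\,y .
\]
Rearranging, and using \eqref{eq:long} in both numerator and denominator,
\[
\hi-\best(\beta)\ <\ y-x\ \le\ \frac{(1-\beta)\beta^{K-1}x}{1-\beta^{K-1}}
\ \le\ \frac{(1-\beta)^2g_n}{1-(1-\beta)g_n/\lo}.\qedhere
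\]
\end{proof}

\end{document}
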